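\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{notation*}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\tX}{\tilde X}
\newcommand{\tP}{\tilde P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\title[Low-frequency stability for the 1D Dirac--Soler model]{On the stability of low-frequency standing waves\\ for all powers $p\ge1$ in the 1D Dirac--Soler model}
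\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the full linearization of the one-dimensional Soler model at its standing waves, with nonlinearity $f(s)=s|s|^{p-1}$, $p\geq1$. We prove that there is $\omega_0>0$, independent of $p$, such that every standing wave of frequency $0<\omega\leq\omega_0m$ is spectrally stable. This covers the critical power and all supercritical ones. For every $p\geq1$ and every frequency, we prove spectral stability in the odd subspace. For large powers we also verify the spectral hypotheses of Comech, Phan and Stefanov, which yields unconditional asymptotic stability under even perturbations. The main tool is an explicit quadratic form that decreases along the solutions of the eigenvalue equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stability of standing waves of the nonlinear Dirac equation
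\begin{equation}\label{NLD}
i\partial_t\psi=D_m\psi-f(\langle\psi,\sigma_3\psi\rangle_{\mathbb C^2})\sigma_3\psi,\qquad D_m=i\sigma_2\partial_x+m\sigma_3,\qquad f(s)=s|s|^{p-1},
\end{equation}
on the line, far from the non-relativistic limit. Here $m>0$ and the $\sigma_j$ are the Pauli matrices. For each $\omega\in(0,m)$ there is a standing wave $e^{-i\omega t}\phi_\omega(x)$ with real profile $\phi=\phi_\omega=(v,u)^{\mathsf T}$, where $v$ is even, $u$ is odd and $S:=v^2-u^2>0$. In the conventions of \cite{ARS,ARSV}, the linearization at this wave is
\[
H=\begin{pmatrix}0&L_0\\L_2&0\end{pmatrix},\qquad L_0=D_m-\omega-f(S)\sigma_3,\qquad L_2=L_0-2f'(S)(\sigma_3\phi)(\sigma_3\phi)^{\mathsf T}.
\]
The wave is \emph{spectrally stable} if $\sigma(H)\subset\R$. The essential spectrum of $H$ is $\{z\in\R:|z|\geq m-\omega\}$. The rest of the spectrum consists of eigenvalues and is symmetric about both axes \cite{ARSV}. A spinor is called \emph{even} if its components have the parities of $(v,u)$, and \emph{odd} if they have the opposite ones. The operator $H$ preserves both classes.

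For the nonlinear Schr\"odinger equation, the squares of the eigenvalues are real, and stability is decided by the Vakhitov--Kolokolov condition \cite{VK} on the charge $Q(\omega)=\|\phi_\omega\|_2^2$. For \eqref{NLD} the energy is indefinite, and eigenvalues off both axes have to be excluded as well. Aldunate, Ricaud, Stockmeyer and Van Den Bosch \cite{ARSV} ruled out non-zero imaginary eigenvalues in a range of parameters, and identified the off-axis eigenvalues as the missing step. Aldunate, Ricaud and Stockmeyer \cite{ARS} then showed that $L_0$ has no eigenvalues in its gap besides $0$ and $-2\omega$ exactly when $p\geq1$. Their result is our starting point: we study $H$ itself in this range of powers.

The proofs of spectral stability in the literature require $\omega$ close to $m$. In that limit the waves are stable for $1<p\leq2$ \cite{BC19} and unstable for $p>2$ \cite{CGG}; the case $p=1$ was settled recently in \cite{BCLM}. At other frequencies there are spectral computations \cite{BC12,BCS,CPS}, and exact results for a nonlinearity concentrated at a point \cite{BCCCNP}. Low frequencies have been controversial. The simulations of \cite{Shao} indicated instability there for $p=1,2,3$, which was later attributed to numerical effects \cite{CPS,Lakoba}. Comech, Phan and Stefanov \cite{CPS} proved asymptotic stability under spectral hypotheses that they checked numerically. They also conjectured that the Evans function has no real zero with $|z|\geq m+\omega$. We call such a zero an \emph{outer resonance}; see Definition~\ref{def:res}.

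\subsection{Main results}
Our first result settles spectral stability at low frequency for all powers $p\geq1$ at once.

\begin{theorem}[Spectral stability at low frequency]\label{thm:low}
There is an absolute constant $\omega_0>0$ such that $\sigma(H)\subset\R$ for every $p\geq1$ and every $\omega\in(0,\omega_0m]$.
\end{theorem}

The second result has no restriction on the frequency.

\begin{theorem}[The odd subspace and high energies]\label{thm:odd}
Let $p\geq1$ and $\omega\in(0,m)$.
\begin{enumerate}
\item The restriction of $H$ to the odd subspace has real spectrum and no outer resonance.
\item There is an absolute constant $K$ such that the restriction of $H$ to the even subspace has no outer resonance with $|z|\geq Kp^{3/2}m$.
\end{enumerate}
\end{theorem}

Finally, combining our analysis with \cite{CPS} gives a nonlinear statement without spectral hypotheses.

\begin{theorem}[Asymptotic stability]\label{thm:as}
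Let $I\subset(0,m/3)$ be a compact interval. For every sufficiently large odd integer $p$ and every $\omega\in I$, the following holds. If $\psi(0)$ is even and close enough to $\phi_\omega$ in $H^1$, then the solution of \eqref{NLD} is global, and
\[
\lim_{t\to\infty}\big\|\psi(t)-e^{-i\theta(t)}\phi_{\omega_\infty}-e^{-itD_m}h_\infty\big\|_{H^1}=0
\]
for some $\omega_\infty$ close to $\omega$, some real $C^1$ function $\theta$, and some small $h_\infty\in H^1$.
\end{theorem}

\begin{remark*}\leavevmode
\begin{enumerate}[label=\roman*)]
\item By Theorem~\ref{thm:low} and \cite{CGG}, every supercritical branch, $p>2$, contains both stable and unstable waves.
\item The constant $\omega_0$, and the lower bound on $p$ in Theorem~\ref{thm:as}, come from compactness arguments and are not explicit.
\item We expect $Q'(\omega)\leq0$ to be equivalent to spectral stability for all $p\geq1$ and all $\omega$. We do not prove this. What remains is to exclude even outer resonances in the bounded interval left by Theorem~\ref{thm:odd}; see Proposition~\ref{prop:count}.
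\end{enumerate}
\end{remark*}

\begin{notation*}
By scaling we take $m=1$. We write $\lambda=z^2$ and $\kappa=\sqrt{1-\omega^2}$. The relation $A\lesssim B$ means that $A$ is at most a constant times $B$, and $A\asymp B$ means $A\lesssim B\lesssim A$.
\end{notation*}

\section{Strategy of the proofs \& structural results}

We deform the problem to a trivial one and follow the zeros of an Evans function in the upper half-plane. For $0<|z|<1+\omega$, all radiation carries positive energy, so a small damping prevents zeros from crossing the real axis. For $|z|\geq1+\omega$, waves of both energy signs are present and their fluxes can cancel. There we use a monotonicity formula.

\subsection{The reduced system}
The explicit profile (see \cite{ARS,ARSV}) gives
\[
g:=\frac{S^p}{p+1}=\frac{\kappa^2}{1+\omega\cosh(2p\kappa x)},\qquad W:=1-g=\frac{\omega|\phi|^2}{S}.
\]
Let $R=2\omega uv/S$, which is positive for $x>0$. The stationary equation yields
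\begin{equation}\label{profile}
S'=-2RS,\qquad W'=2pgR,\qquad R'=2pgW,\qquad W^2-R^2=\omega^2 .
\end{equation}
We also put $C=W/\omega$, $s=R/\omega$, $c=1/C$, and
\[
q=p(p+1)g,\qquad a=1+(p-1)g,\qquad b=1+(p^2-1)g,\qquad V=4p^2g(2g-1).
\]
Note that $R''=VR$. Finally, let $E_\pm=\omega\pm z$ and
\[
U_\pm=E_\pm^2+2pE_\pm(c-\omega)+p^2(3c^2-4\omega c-\kappa^2)+(p^2-1)W^2 .
\]

\begin{lemma}\label{lem:red}
If $(\psi_1,\psi_2)$ solves the differential equation $H\psi=z\psi$, then the functions $w_\pm=(\sigma_3\phi)^{\mathsf T}(\psi_1\pm\psi_2)/(2|\phi|)$ solve
\begin{equation}\label{w}
w_\pm''+U_\pm w_\pm=-(2\omega\pm z)\,qC\,(w_++w_-).
\end{equation}
This map preserves parity and exponential decay, and for $z\neq\pm2\omega$ it has an inverse with the same properties. For $z\neq0$ and a solution $w$ of \eqref{w}, set $P=w_++w_-$, $\tP=w_+-w_-$, $X=\sqrt C P$, $\tX=\sqrt C\tP$, and
\begin{equation}\label{XYdef}
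X_1=X'+RX,\qquad \lambda Y=\frac{sX_1-z\tX}{2C}-pgX,\qquad Y_1=-\frac{\tX'+R\tX+zsX}{2zC}.
\end{equation}
Then $\alpha=X/\sqrt S$ and $\Phi=\sqrt S\,Y$ satisfy $\alpha'=X_1/\sqrt S$, $\Phi'=\sqrt S\,Y_1$, and
\begin{equation}\label{aPhi}
\alpha''=(V-\lambda)\alpha+4\lambda A\Phi,\qquad \Phi''=-\lambda\Phi+B\alpha,\qquad\text{where } A=a/S,\quad B=bS .
\end{equation}
\end{lemma}

\subsection{Outgoing solutions}
For $\Im z>0$ let $\kappa_\pm=(1-E_\pm^2)^{1/2}$ with $\Re\kappa_\pm>0$, and extend these functions continuously to the real axis. For $z\geq1+\omega$ we have $\kappa_\pm=-ik_\pm$ with $k_+>k_-\geq0$.

\begin{lemma}\label{lem:out}
Let $(p,\omega)$ range over a compact set. There are $x_\infty\geq0$ and a $2\times2$ matrix $\bm(x,z)$, defined for $x\geq x_\infty$ and $\Im z\geq0$, such that every solution of $w'=\bm w$ solves \eqref{w}, and $\bm\to-\diag(\kappa_+,\kappa_-)$ exponentially as $x\to\infty$. The matrix is continuous in all variables, and analytic in $z$ for $\Im z>0$ and near $z=0$. For large $|z|$ it exists on $[0,\infty)$, where $\bm=iz+O(1)$ uniformly.
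\end{lemma}

We call these solutions of \eqref{w} \emph{outgoing}. For $\Im z>0$ they are exactly the solutions that decay at $+\infty$. On $[x_0,\infty)$ we impose the boundary condition
\begin{equation}\label{bc}
\cos\vartheta\,w'(x_0)=\sin\vartheta\,w(x_0),
\end{equation}
where either $x_0=0$ and $\vartheta\in[0,\pi/2]$, or $x_0\geq0$ and $\vartheta=\pi/2$. For $x_0=0$, the even problem is $\vartheta=0$ and the odd problem is $\vartheta=\pi/2$.

\begin{definition}\label{def:res}
A real $z$ with $|z|\geq1+\omega$ is an \emph{outer resonance} if a non-zero outgoing solution satisfies \eqref{bc}. If there is none, we call $(p,\omega,x_0,\vartheta)$ \emph{non-resonant}.
\end{definition}

Complex conjugation combined with the exchange of $w_+$ and $w_-$ corresponds to $z\mapsto-\bar z$. It therefore suffices to consider $z\geq1+\omega$.

\subsection{The monotonicity formula}
Let $z\geq1+\omega$ and let $w$ be a real solution of \eqref{w}. With $h_\pm=E_\pm-pc$, define
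\begin{align*}
\cH_\pm&=h_\pm(w_\pm'^2+U_\pm w_\pm^2)-h_\pm'w_\pm w_\pm'+\tfrac12h_\pm''w_\pm^2,\\
\cG&=-X_1Y_1+(R'-\lambda)XY+R(XY_1-X_1Y)+\tfrac12bX^2+2\lambda aY^2,\\
\cM&=\frac1z\sum_\pm\frac{\cH_\pm}{z\pm2\omega}+qX^2+(p-1)\cG+\frac{4p^3g^2}{b}(Y_1^2+\lambda Y^2).
\end{align*}

\begin{proposition}\label{prop:mono}
We have
\begin{multline}\label{mono}
-\cM'=R\Big\{\Big(p^2+\frac{3p-1}2\Big)qX^2+\frac{(p-1)q\,(zX-2\omega\tX)^2}{2(\lambda-4\omega^2)}\\
+4p(p-1)^2g\lambda Y^2+\frac{8p^3g^2}{b}\Big(p-1+\frac pb\Big)(Y_1^2+\lambda Y^2)\Big\}.
\end{multline}
In particular $\cM$ is non-increasing on $[0,\infty)$ when $p\geq1$. Its limit at $+\infty$ is $\frac{p+1}2\cE$, where
\[
\cE=\lim_{x\to\infty}\Big(\frac{w_+'^2+k_+^2w_+^2}{z+2\omega}-\frac{w_-'^2+k_-^2w_-^2}{z-2\omega}\Big).
\]
\end{proposition}

The second term in \eqref{mono} changes sign at $p=1$, the exponent of the spectral transition found in \cite{ARS}. The next statement shows that a single real solution is enough to exclude a resonance.

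\begin{corollary}\label{cor:test}
Let $p\geq1$ and let $z\geq1+\omega$ be an outer resonance. Then every non-zero real solution satisfying \eqref{bc} obeys
\[
\cE\geq0\qquad\text{and}\qquad\cM(x_0)\geq\int_{x_0}^\infty(-\cM')>0 .
\]
\end{corollary}

In the odd case one finds at once a solution with $\cM(0)<0$. In the even case $\cM(0)$ can be positive definite, and we have to follow a solution away from the origin. This leads to the next proposition.

\begin{proposition}\label{prop:even}
There are $p_0\geq1$ and $\omega_0\in(0,1/3]$ such that $(p,\omega,0,\vartheta)$ is non-resonant in each of the following cases:
\begin{enumerate}
\item $1\leq p\leq p_0$, $\omega\leq\omega_0$ and $\vartheta\in[0,\pi/2]$;
\item $p\geq p_0$, $\omega\leq1/3$ and $\vartheta=0$.
\end{enumerate}
\end{proposition}

\subsection{From non-resonance to stability}

\begin{proposition}\label{prop:count}
Let $p\geq1$ and $\omega\in(0,1)$.
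\begin{enumerate}
\item $H$ has no odd eigenfunction with $\Im z>0$.
\item Suppose that $(1,\omega_1,0,\vartheta)$ is non-resonant for some $\omega_1$ and all $\vartheta$. Suppose that $(1,\omega_1)$ is joined to $(p,\omega)$ by a path along which the even problem is non-resonant. If $Q'(\omega)<0$, then $H$ has no even eigenfunction with $\Im z>0$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
In $Q=2\int_0^\infty SW/\omega$, use the variable $r=R/\kappa$ and the identity $g=\kappa^2(1-r^2)/(1+W)$. Up to a factor depending only on $p$, this gives
\[
Q=\omega^{-1}\kappa^{2/p-1}\int_0^1\Big(\frac{1+W}{1-r^2}\Big)^{1-1/p}dr,\qquad W=\sqrt{r^2+\omega^2(1-r^2)} .
\]
Since $0\leq\partial_\omega W\leq1$ and $W\geq\omega$, we get $\omega Q'/Q\leq-1+\omega^2/\kappa^2+\omega/(1+\omega)<0$ for $\omega\leq1/3$. Propositions~\ref{prop:even} and~\ref{prop:count}, with $\omega_1=\omega_0$, now give $\sigma(H)\subset\R$ on the path-connected set
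\begin{equation}\label{region}
\big([1,p_0]\times(0,\omega_0]\big)\cup\big([p_0,\infty)\times(0,1/3]\big),
\end{equation}
which contains $[1,\infty)\times(0,\omega_0]$.
\end{proof}

The forms $\cH_\pm$ are modelled on the Ermakov--Lewis invariant \cite{Lewis}. Adding damping in order to count unstable modes is the idea behind the classical Kelvin--Tait--Chetaev theorem. The comparison of the signs of an Evans function at $0$ and at infinity follows Pego and Weinstein \cite{PW}, and Evans functions of fixed parity were used for this model in \cite{BC12,CPS}. We use no general theorem on bifurcation from the essential spectrum.

\section{The reduced system and its outgoing solutions}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Write $(\psi_1\pm\psi_2)/2=(e_\pm,o_\pm)^{\mathsf T}$, and set
\[
\eta_\pm=(ve_\pm-uo_\pm)/\sqrt S=\sqrt C\,w_\pm,\qquad\pi_\pm=(vo_\pm-ue_\pm)/\sqrt S .
\]
This change of variables and its inverse are bounded. Using $L_0\phi=0$, the equation $H\psi=z\psi$ becomes
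\begin{equation}\label{etapi}
\eta_\pm'=-E_\pm s\eta_\pm-(2\omega\pm z)C\pi_\pm,\qquad\pi_\pm'=E_\pm s\pi_\pm\pm zC\eta_\pm+qX .
\end{equation}
Eliminating $\pi_\pm$ gives
\[
C(\eta_\pm'/C)'+(E_\pm^2-W^2+2pgE_\pm/C)\eta_\pm=-(2\omega\pm z)qCX.
\]
By \eqref{profile},
\begin{equation}\label{c}
g/C=c-\omega,\qquad c'^2=4p^2(1-c^2)(c-\omega)^2,
\end{equation}
so that $(\sqrt c)''/\sqrt c=p^2(\kappa^2+4\omega c-3c^2-W^2)$. This yields \eqref{w}. For $z\neq\pm2\omega$, the first equation of \eqref{etapi} recovers $\pi_\pm$.

Next let $\pi=\pi_++\pi_-$, $\tilde\pi=\pi_+-\pi_-$, $\zeta_1=C\tX+s\tilde\pi$ and $\zeta_2=s\tX+C\tilde\pi$. Then \eqref{etapi} reads
\begin{align*}
X'&=-RX-2W\pi-z\zeta_2,&\zeta_1'&=R\zeta_1-2(W-pg)\zeta_2-z\pi,\\
\pi'&=R\pi+2qX+z\zeta_1,&\zeta_2'&=-R\zeta_2+2pg\zeta_1+zX,
\end{align*}
and \eqref{XYdef} becomes
\[
X_1=-2W\pi-z\zeta_2,\qquad\lambda Y=-pgX-R\pi-\tfrac z2\zeta_1,\qquad Y_1=\tfrac12\pi+(W\zeta_2-R\zeta_1)/z .
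\]
Differentiating, and using $a=W+pg$, $b=W-pg+q$ and $V=4pga-4qW$, we find
\begin{equation}\label{XY}
\begin{aligned}
X'&=X_1-RX,&X_1'&=-RX_1+(V-\lambda)X+4\lambda aY,\\
Y'&=Y_1+RY,&Y_1'&=RY_1-\lambda Y+bX .
\end{aligned}
\end{equation}
This is \eqref{aPhi}. It extends to $z=\pm2\omega$ by continuity.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:out}]
Write \eqref{w} as $w''=(\diag(\kappa_\pm^2)-\mathbf V)w$. The matrix $\mathbf V$ and its $x$-derivatives are $O((1+|z|)e^{-\gamma x})$ for some $\gamma>0$. The matrix $\bm=-\diag(\kappa_\pm)+\bn$ solves the associated Riccati equation provided that
\begin{equation}\label{ric}
\bn_{jk}(x)=\int_x^\infty e^{-(\kappa_j+\kappa_k)(x'-x)}(\mathbf V+\bn^2)_{jk}(x')\,dx' .
\end{equation}
Since $\Re\kappa_\pm\geq0$, for bounded $z$ and large $x_\infty$ this is a contraction on a ball for the norm $\sup_{x\geq x_\infty}e^{\gamma x}|\bn|$.

For large $|z|$ we have $\kappa_\pm=-iz+O(1)$. Write $\bn=\bn^0+\bn^1$, with $\bn^0_{jk}=\mathbf V_{jk}/(\kappa_j+\kappa_k)=O(e^{-\gamma x})$. Then $\bn^1$ solves a Volterra equation whose inhomogeneous term is the integral in \eqref{ric} applied to $(\bn^0)'+(\bn^0)^2$. An integration by parts shows that this term is $O(e^{-\gamma x}/|z|)$. By iteration and Gronwall's lemma, $\bn^1$ exists on $[0,\infty)$ and obeys the same bound. Exponentially decaying solutions of \eqref{ric} are unique, so the two constructions agree. Continuity and analyticity follow from the iteration.
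\end{proof}

\section{The monotonicity formula}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Dropping the index $\pm$, we have
\[
\cH'=(\tfrac12h'''+2Uh'+U'h)w^2+(w''+Uw)(2hw'-h'w).
\]
By \eqref{c}, $c'''=4p^2(\kappa^2+6\omega c-6c^2)c'$. With this, all terms in the first bracket cancel except those coming from the term $(p^2-1)W^2$ of $U$. Since $Wh=EW-p\omega$, the bracket equals $2(p^2-1)EWW'$. Hence, with $\varrho=\omega-pc$,
\[
\Big(\sum_\pm\frac{\cH_\pm}{z\pm2\omega}\Big)'=4(p-1)\omega qR\sum_\pm\frac{E_\pm\eta_\pm^2}{z\pm2\omega}-qCP\,(2zP'+2\varrho\tP'-\varrho'\tP).
\]
We eliminate $\tX'$ by the definition of $Y_1$, and use $\varrho C=W-p$ and $C'/C=2pgR/W$. The last term, including its sign, becomes
\[
-2qX\big[zX'+(p-1)R(zX+\omega\tX)+2z(p-W)Y_1\big].
\]
Moreover, $\eta_\pm=(X\pm\tX)/2$ gives
\[
2\omega\sum_\pm\frac{E_\pm\eta_\pm^2}{z\pm2\omega}-X(zX+\omega\tX)=-\frac z4\Big(3X^2+\frac{(zX-2\omega\tX)^2}{\lambda-4\omega^2}\Big).
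\]
As $q'=-2pqR$, the derivative of the first two terms of $\cM$ is therefore
\begin{equation}\label{d1}
-qR\Big[\Big(2p+\frac{3(p-1)}2\Big)X^2+\frac{(p-1)(zX-2\omega\tX)^2}{2(\lambda-4\omega^2)}\Big]-4q(p-W)XY_1 .
\end{equation}
From \eqref{XY} and $R''=VR$ we obtain
\begin{gather}
\cG'=(2R'-V)XY_1-(p-1)R\,(qX^2+4pg\lambda Y^2),\label{d2}\\
\Big(\frac{4p^3g^2}b(Y_1^2+\lambda Y^2)\Big)'=8p^3g^2XY_1-\frac{8p^3g^2}bR\Big(p-1+\frac pb\Big)(Y_1^2+\lambda Y^2).\label{d3}
\end{gather}
Add \eqref{d1}, $(p-1)$ times \eqref{d2}, and \eqref{d3}. The terms in $XY_1$ cancel, because
\[
-4q(p-W)+(p-1)(2R'-V)=-8p^3g^2 .
\]
What remains is \eqref{mono}.

Solutions grow at most linearly and the coefficients converge exponentially. To find the limit we may thus pass to the \emph{free system}, in which $g=0$, $W=1$ and $R=\kappa$. Since $k_+>k_-\geq0$, every conserved quadratic form of the free system is a combination of $I_\pm=w_\pm'^2+k_\pm^2w_\pm^2$, and is determined by its values on $\{w=0\}$. The form $\cG$ is conserved, and equals $P'\tP'/(2z)$ on that subspace. Hence $\cG=(I_+-I_-)/(2z)$. Together with $\cH_\pm=(E_\pm-p\omega)I_\pm$, this gives $\cM=\frac{p+1}2\cE$.
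\end{proof}

The same argument gives an expression for $\cE$ in the free system that we need later:
\begin{equation}\label{Efree}
\cE=-X_1Y_1-2\lambda XY-\frac{(X_1+2\kappa X+4Y_1)(X_1+\lambda Y_1-2\kappa\lambda Y)}{\lambda-4\omega^2}.
\end{equation}
Indeed, the right-hand side is conserved by \eqref{XY}, and both sides agree when $w=0$.

\begin{proof}[Proof of Corollary~\ref{cor:test}]
For two solutions of \eqref{w}, the Wronskian
\[
\Omega(w,\tilde w)=\sum_\pm\frac{w_\pm\tilde w_\pm'-w_\pm'\tilde w_\pm}{2\omega\pm z}
\]
is constant, and it vanishes if both satisfy \eqref{bc}. Let $w$ be the resonant solution. Then $w_\pm e^{-ik_\pm x}\to c_\pm$ with $(c_+,c_-)\neq0$, and $\Omega(\bar w,w)=0$ gives
\[
\frac{k_+|c_+|^2}{z+2\omega}=\frac{k_-|c_-|^2}{z-2\omega}.
\]
If $k_->0$, then $\Re w$ and $\Im w$ are independent. So every real solution satisfying \eqref{bc} is $\Re(\gamma w)$ for some $\gamma\in\mathbb C$, and for it $\cE=(k_+-k_-)k_+|\gamma c_+|^2/(z+2\omega)\geq0$.

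If $k_-=0$, then $c_+=0\neq c_-$. For a real solution $\tilde w$ satisfying \eqref{bc}, the identity $\Omega(w,\tilde w)=0$ forces $\tilde w_-'\to0$. Again $\cE\geq0$.

The remaining inequalities follow from Proposition~\ref{prop:mono}, since the right-hand side of \eqref{mono} vanishes identically only for the zero solution.
\end{proof}

\subsection{The form at the origin}
At $x=0$ we have $C=1$, $R=0$, $h_\pm'=0$ and $h_\pm''=4p^3g^2$. Also $X=P$, $X_1=P'$, $\lambda Y=-pgP-z\tP/2$ and $Y_1=-\tP'/(2z)$. Finally,
\[
\frac{h_\pm U_\pm+\frac12h_\pm''}{2\omega\pm z}=\lambda-2p^2g\omega\pm z(\omega-p+2pg)+\frac{2q\omega^2}{2\omega\pm z}.
\]
It follows that $\cM(0)=\cM_e(w(0))+\cM_o(w'(0))$, where
\begin{align}
\cM_o&=-(p+1)P'Y_1+\frac{4p^3g^2}bY_1^2-\frac{p+\omega}z\sum_\pm\frac{w_\pm'^2}{z\pm2\omega},\label{Mo}\\
\cM_e&=\frac{\lambda-2p^2g\omega}zP\tP+\frac{\omega-p+2pg}2(P^2+\tP^2)+\frac{2q\omega^2}z\sum_\pm\frac{w_\pm^2}{z\pm2\omega}+qP^2\notag\\
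&\quad+(p-1)\big(\tfrac12bP^2+(2pg\omega-\lambda)PY+2\lambda aY^2\big)+\frac{4p^3g^2}b\lambda Y^2 .\notag
\end{align}
Let $d=b+pg=\omega+q$, and let $w_*$ be the vector with $(P,\tP)=(\lambda,-2zd)$. The choice $w(0)=w_*$ gives $(X,Y)=(\lambda,b)$, and the choice $w'(0)=w_*$ gives $(X_1,Y_1)=(\lambda,d)$. Since $d/b\leq1+1/p$, we find
\begin{align}
\cM_o(w_*)&\leq(p+1)d\,(4p^2-\lambda),\label{Mostar}\\
\lambda^{-1}\cM_e(w_*)&=N_0-N_1\lambda+\frac{4q\omega^2(d+\omega)^2}{\lambda-4\omega^2},\label{Mestar}
\end{align}
with all coefficients taken at $x=0$, and
\begin{align*}
N_0&=4p^2g\omega d+2(\omega-p+2pg)d^2+q\omega^2+2(p-1)b(pg\omega+ab)+4p^3g^2b,\\
N_1&=p^2g+\tfrac12(p+3\omega)+\tfrac12(p-1)b .
\end{align*}
Set $\lambda_1=(V+4ab)(0)$. Since $g(0)=1-\omega$, the expression $N_0-N_1\lambda_1$ is a polynomial in $(p,\omega)$. Its terms of degree six in $p$ cancel. It vanishes at $\omega=0$, where $N_0=2p^3(p+1)(p^2+p+1)$, $N_1=p(p^2+p+1)/2$ and $\lambda_1=4p^2(p+1)$. Consequently
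\begin{equation}\label{N0}
N_0=N_1\lambda_1+O(\omega p^5).
\end{equation}

\begin{lemma}\label{lem:easy}
The problems $(p,\omega,0,\pi/2)$ with $p\geq1$, and $(1,1/2,x_0,\pi/2)$ with $x_0\geq0$, are non-resonant. There is an absolute constant $K$ such that, for $p\geq1$, the even problem has no outer resonance with $\lambda\geq K^2p^3$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:test}, it suffices to find data satisfying \eqref{bc} with $\cM(x_0)<0$. In the first two cases take $w(x_0)=0$ and $w'(x_0)=(1,1)$, so that $Y_1=0$. For $x_0=0$, use \eqref{Mo}. For $p=1$ and $\omega=1/2$, we have $g\leq1/2$ and $C\leq2$, hence
\[
\cM(x_0)=-\frac{2(\omega+c)}{\lambda-4\omega^2}+\frac{4g^2s^2}{\lambda C}<0 .
\]
In the even case take $w(0)=w_*$. Since $d\leq2b\leq2p^2$, the first and last terms of \eqref{Mestar} are $\lesssim p^4b$ for $\lambda\geq8$, whereas $N_1\gtrsim pb$.
\end{proof}

Theorem~\ref{thm:odd} follows from this lemma and Proposition~\ref{prop:count}(1).

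\section{Counting unstable eigenvalues}

We now prove Proposition~\ref{prop:count}. All the paths of parameters used below are compact, so one value of $x_\infty$ serves for all of them.

\subsection{A damped Evans function}
Let $F(x,z)$ be the outgoing matrix solution of \eqref{w} with $F(x_\infty,z)=1$. Put $\rho=\diag(\rho_+,\rho_-)$ with $\rho_\pm=z(2\omega\pm z)(1-iz/4)^{-3}$. For $\varepsilon\geq0$, define
\[
D_\varepsilon(z)=\det\big[\cos\vartheta\,F'-\sin\vartheta\,F+i\varepsilon\rho\,(\sin\vartheta\,F'+\cos\vartheta\,F)\big](x_0).
\]
It satisfies $D_\varepsilon(-\bar z)=\overline{D_\varepsilon(z)}$. For the even and odd problems, the zeros of $D_0$ with $\Im z>0$ are the eigenvalues of $H$ of that parity.

For large $|z|$ we have $F'=(iz+O(1))F$ and $\rho=O(1/|z|)$. Moreover
\[
|iz\cos\vartheta-\sin\vartheta|\gtrsim|z|\cos\vartheta+\sin\vartheta\qquad(\Im z\geq0).
\]
So for small $\varepsilon$, the zeros of $D_\varepsilon$ in $\Im z\geq0$ stay in a fixed bounded set. The same asymptotics show that $D_0(iy)>0$ for large $y$, since $\det F(x_0)=\exp(-\int_{x_0}^{x_\infty}\operatorname{tr}\bm)$ and the trace is real there.

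At $z=0$, the solutions $(\phi',0)$ and $(0,\phi)$ of $H\psi=0$ give the outgoing solutions $(P,\tP)=(P_0,0)$ and $(0,\tP_0)$, where $P_0=R\sqrt{S/C}$ and $\tP_0=\sqrt{S/C}$. Both functions are positive for $x>0$. At the origin $P_0=\tP_0'=0$, while $P_0'>0$ and $\tP_0>0$. Thus $D_\varepsilon(0)$ vanishes only for the even and odd problems. For the odd problem and $\varepsilon>0$ this zero is simple, because $D_0$ is even in $z$ near $0$ and $\rho=2\omega z+O(z^2)$.

\begin{lemma}\label{lem:damp}
If $\varepsilon>0$, then $D_\varepsilon(z)\neq0$ for $0<z<1+\omega$.
\end{lemma}

\begin{proof}
Let $w$ be outgoing and satisfy the damped boundary condition. Put $\beta=(\sin\vartheta\,w'+\cos\vartheta\,w)(x_0)$. Then
\[
\Im(\bar w_\pm w_\pm')(x_0)=-\varepsilon\Re\rho_\pm\,|\beta_\pm|^2,
\]
and $\Re(1-iz/4)^{-3}>0$ for $0<z<2$.

Suppose that $z\neq2\omega$. The constant $\sum_\pm\Im(\bar w_\pm w_\pm')/(2\omega\pm z)$ is non-negative at infinity, because $w_-$ decays and $\Im\kappa_+\leq0$. At $x_0$ it is negative unless $\beta=0$. So $\beta=0$, and then $w=0$.

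If $z=2\omega$, the equation for $w_-$ decouples and its boundary condition is undamped. One solution is $1/|\phi|$, so the decaying one is $|\phi|^{-1}\int_x^\infty|\phi|^2$. This function is positive and has negative derivative at $0$, so it violates \eqref{bc}. Hence $w_-=0$, and the previous argument applies to $w_+$ alone.
\end{proof}

\subsection{The deformation}
Let $n$ be the number of zeros of $D_\varepsilon$ in $\Im z>0$, counted with multiplicity. Consider a compact path of non-resonant problems. For small $\varepsilon>0$, Lemma~\ref{lem:damp} and compactness show that $D_\varepsilon$ has no real zero other than possibly $z=0$. By the argument principle, $n$ can change only through $z=0$.

Start from $(1,1/2,x_\infty,\pi/2)$. There $D_\varepsilon=\det(-1+i\varepsilon\rho\bm)$ with $\rho\bm$ bounded, so $n=0$. Now decrease $x_0$. By Lemma~\ref{lem:easy}, $n=0$ for all $x_0>0$, and by Hurwitz's theorem also for $x_0=0$. Next move $(p,\omega)$. The function $D_\varepsilon(z)/z$ has no real zero along the way, so $n=0$ for every odd problem. Letting $\varepsilon\to0$ proves part (1).

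For part (2), start from $(1,\omega_1,0,\pi/2)$ and decrease $\vartheta$ to a small $\vartheta_0>0$. Only the simple zero at the origin can enter the upper half-plane, so $n\leq1$. Then move $(p,\omega)$ along the given path, which remains non-resonant if $\vartheta_0$ is small. Let $\varepsilon\to0$ and then $\vartheta_0\to0$. By Hurwitz's theorem, the function $D_0$ of the even problem has at most one zero in $\Im z>0$.

\subsection{The sign near the origin}
We claim that, for the even problem,
\begin{equation}\label{D0}
D_0(z)=\gamma\,Q'(\omega)z^2+O(z^3)\qquad\text{with }\gamma>0 .
\end{equation}
Take an analytic basis of outgoing solutions that equals $(P_0,0)$, $(0,\tP_0)$ at $z=0$. Subtracting an $O(z)$ multiple of the first from the second, we arrange that the second has $P'(0)=0$. Then $D_0$ equals its value $\tP'(0)$, times an analytic factor that is positive at $z=0$.

For this second solution, \eqref{etapi} gives
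\[
2\omega\pi(0)+z\tilde\pi(0)=0,\qquad\tP'(0)=-2\omega\tilde\pi(0)-z\pi(0),\qquad(\sqrt S\,\tilde\pi)'=z\,\phi^{\mathsf T}\psi_1 .
\]
At $z=0$ we have $(\psi_1,\psi_2)=(0,\phi)$, so $\tilde\pi(0)=O(z^2)$ and $\pi(0)=O(z^3)$. Thus $\chi=\partial_z\psi_1|_{z=0}$ is a decaying solution of $L_2\chi=\phi$ on $[0,\infty)$ whose second component vanishes at $0$. So is $\partial_\omega\phi$. Their difference is a multiple of $\phi'$, and $u'(0)\neq0$, hence $\chi=\partial_\omega\phi$. It follows that $\sqrt{S(0)}\,\tilde\pi(0)=-z^2Q'/4+O(z^3)$, which proves \eqref{D0}.

If $Q'<0$, then $D_0(iy)$ is positive for small and for large $y>0$. So $D_0$ has an even number of zeros on the positive imaginary axis. Its other zeros come in pairs $z,-\bar z$. Since there is at most one zero, there is none. \qed

\section{Absence of even outer resonances}

We prove Proposition~\ref{prop:even} by contradiction. It suffices to rule out sequences of outer resonances, with $\omega\leq1/3$, of the following three kinds:
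\begin{enumerate}[label=(\Alph*)]
\item $p$ is bounded, $\omega\to0$, and $\vartheta$ is arbitrary;
\item $p\to\infty$, $\lambda/p\to\infty$, and $\vartheta=0$;
\item $p\to\infty$, $\lambda/p$ is bounded, and $\vartheta=0$.
\end{enumerate}
Excluding (B) and (C) yields $p_0$, and excluding (A) then yields $\omega_0$. For a fixed $p$, only (A) is needed in Theorem~\ref{thm:low}. We suppress the index of the sequence and pass to subsequences freely. Constants may depend on the sequence.

\subsection{Cases (A) and (B): an integral inequality}
A subscript $0$ on a coefficient denotes its value at $x=0$. In both cases $\lambda\gtrsim p$, $\lambda_1\asymp p^3$, and eventually $\lambda_1>4p^2$. Put
\[
\nu=2z\sqrt{a_0b_0}\asymp zp^{3/2}\gtrsim p^2,\qquad y=(\sqrt{B_0}\,\alpha,\ 2z\sqrt{A_0}\,\Phi)^{\mathsf T},\qquad\Pi=\nu(W-\omega).
\]
Then \eqref{aPhi} becomes
\[
y''=\mathbf By,\qquad\mathbf B=\begin{pmatrix}V-\lambda&\nu A/A_0\\ \nu B/B_0&-\lambda\end{pmatrix}.
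\]
We work on the interval $J=\{x\geq0:g\geq1/3\}$. There $\mathbf B-\mathbf B_0=O(\Pi)$ and $\Pi'\asymp\nu pR$. Since $R\geq W-\omega$, we also have $\Pi'\geq p\Pi/2$.

The symmetric matrix $\mathbf B_0$ has eigenvalues $\mu$ and $-k^2<\mu$, with $k^2\asymp\lambda+\nu$ and $\mu k^2=\lambda(\lambda_1-\lambda)$. Let $y_\sharp$ and $y_\flat$ be the components of $y$ along the corresponding unit eigenvectors. We choose the eigenvector for $\mu$ with positive entries; they are $\asymp1$.

Consider the real solution with
\[
(w,w')(0)=(\cos\vartheta\,w_*,\ \sin\vartheta\,w_*)/(\nu\sqrt{b_0}).
\]
It satisfies \eqref{bc}, and $y(0)=\cos\vartheta\,(\lambda/\nu,1)$, $y'(0)=\sin\vartheta\,(\lambda/\nu,d/b_0)$. All these entries are non-negative, so
\begin{equation}\label{init}
y_\sharp(0)\gtrsim|y(0)|\geq\cos\vartheta,\qquad y_\sharp'(0)\gtrsim|y'(0)|\geq\sin\vartheta .
\end{equation}
On $J$, formula \eqref{mono} gives
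\[
-\cM'\gtrsim R(p^4X^2+p^3\lambda Y^2)\asymp(p/\nu)\,\Pi'|y|^2 .
\]
By \eqref{Mostar}--\eqref{N0} and $\lambda\gtrsim p$,
\[
b_0\nu^2\cM(0)\leq\lambda\big[N_1(\lambda_1-\lambda)+O(\omega p^5)\big]\cos^2\vartheta+(p+1)d\,(4p^2-\lambda)\sin^2\vartheta,
\]
where $N_1\asymp p^3$. By Corollary~\ref{cor:test} the right-hand side is positive. This forces $\lambda\lesssim p^3$, hence $\lambda\lesssim\nu$, $k^2\asymp\nu$ and $|\mu|\lesssim\nu$. The corollary now reads
\begin{equation}\label{key}
0<\int_J\Pi'|y|^2\lesssim(K_1\mu+K_2\omega p^2)\cos^2\vartheta+K_3\frac{4p^2-\lambda}\nu\sin^2\vartheta,\qquad K_j\asymp1 .
\end{equation}
If $\mu<0$, then $\lambda>\lambda_1>4p^2$, and \eqref{key} gives $|\mu|\lesssim\omega p^2$.

\subsection{Cases (A) and (B): conclusion}
Let $\Theta^2=|\mu|+p^2+p\sqrt{\nu\omega}$. Then $\Theta^2\lesssim\nu$ and $\omega p^2=o(\Theta^2)$. We may assume that
\[
\mu/\Theta^2\to\mu_\infty\geq0,\qquad p^2\nu\omega/\Theta^4\to\gamma\geq0 .
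\]
Writing $C=\cosh\tau$, we have $\tau'=2pg$ and $\Pi=\nu\omega(\cosh\tau-1)$. For a small fixed $\delta>0$, define $x_*\in J$ by $\Pi(x_*)=\delta\Theta^2$. If $\gamma=0$, then $\Theta x_*\to\infty$. Otherwise $px_*$ would be bounded, and $\Pi(x_*)\lesssim\nu\omega p^2x_*^2=o(\Theta^2)$.

\medskip\noindent\emph{First case: $\gamma=0$ and $\mu_\infty>0$.}
Set
\[
Z_0=y_\sharp+y_\sharp'/\sqrt\mu,\qquad Z_1=(y_\sharp-y_\sharp'/\sqrt\mu,\ y_\flat,\ y_\flat'/k).
\]
On $[0,x_*]$ we have
\[
|Z_0'-\sqrt\mu\,Z_0|\lesssim\delta\sqrt\mu\,(|Z_0|+|Z_1|),\qquad|Z_1|'\lesssim\delta\sqrt\mu\,(|Z_0|+|Z_1|).
\]
By \eqref{init}, $|Z_1(0)|\leq K_4Z_0(0)$ for some constant $K_4$. For small $\delta$ this cone is invariant, and $Z_0\geq Z_0(0)e^{\sqrt\mu x/2}$. Integrating $y_\sharp'+\sqrt\mu\,y_\sharp=\sqrt\mu\,Z_0$ gives $y_\sharp\gtrsim Z_0(0)e^{\sqrt\mu x/2}$ for $\sqrt\mu\,x\geq1$.

As $R$ increases, $\int_{x_*/2}^{x_*}\Pi'\gtrsim\delta\mu$. So the integral in \eqref{key} is $\gtrsim\delta\mu Z_0(0)^2e^{\sqrt\mu x_*/2}$, while the right-hand side is $\lesssim\mu Z_0(0)^2$. This is impossible, since $\sqrt\mu\,x_*\to\infty$.

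\medskip\noindent\emph{Second case: $\gamma=\mu_\infty=0$.}
Here $\Theta/p\to1$, $\omega\to0$ and $\mu=o(p^2)$. Since $\lambda_1-\lambda\asymp p^3\mu/\nu$ with the same sign, we have $\lambda/\lambda_1\to1$, and so $\lambda-4p^2\gtrsim\nu$. Then \eqref{key} forces $\tan\vartheta=o(p)$. After dividing $y$ by $\cos\vartheta$, it states that $\int_J\Pi'|y|^2=o(p^2)$.

Let $y_0$ solve $y_0''=\mu y_0$ with the Cauchy data of $y_\sharp$. If $\mu\geq0$, then $y_0$ is non-decreasing. If $\mu<0$, then $|\mu|x_*^2\lesssim\omega\log^2(2/\omega)\to0$, because $\cosh\tau\leq1/\omega$. In either case,
\[
1\lesssim y_0(x')\leq2y_0(x)\qquad\text{for }0\leq x'\leq x\leq x_* .
\]
Duhamel's formula gives
\[
|y_\sharp-y_0|(x)\lesssim\int_0^x(x-x')e^{\sqrt{|\mu|}(x-x')}\,\Pi|y|\,dx',\qquad|y_\flat(x)|\lesssim1+\frac1k\int_0^x\Pi|y|\,dx' .
\]
Here $k\gtrsim p$ and $\Pi(x')\lesssim\delta p^2e^{-p(x-x')/2}$. For small $\delta$ we obtain first $|y|\lesssim y_0$, and then $|y_\sharp-y_0|\lesssim\delta y_0$, on $[0,x_*]$. Hence $\int_J\Pi'|y|^2\gtrsim\delta p^2$, a contradiction.

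\medskip\noindent\emph{Third case: $\gamma>0$.}
This can occur only in (B). Thus $\vartheta=0$, $p^2=o(\nu)$, and $\Theta^2\asymp p\sqrt{\nu\omega}=o(\nu)$. It follows that $\lambda/\nu\to1$, $y_\sharp(0)\to\sqrt2$ and $y_\flat(0)\to0$. Assume that $p/\Theta\to\varpi$ and $g_0\to\bar g$, and use the variable $t=\Theta x$. On bounded intervals,
\[
\frac\Pi{\Theta^2}\to\mathcal V(t)=\gamma\,\frac{\cosh(2\bar g\varpi t)-1}{\varpi^2}\ \text{ in }C^1,\qquad\mathbf B-\mathbf B_0=-\frac\Pi{\bar g}\,(\sigma_1+o(1)).
\]
For $\varpi=0$ the limit is $\mathcal V=2\gamma\bar g^2t^2$. Since $k/\Theta\to\infty$, Duhamel's formula shows that $y_\flat\to0$, and that $y_\sharp$ converges to a non-zero solution of
\[
\ddot y_\infty=(\mu_\infty-\mathcal V/\bar g)\,y_\infty .
\]
By \eqref{key}, $\int_0^\infty\dot{\mathcal V}y_\infty^2<\infty$. So the energy $\dot y_\infty^2+(\mathcal V/\bar g-\mu_\infty)y_\infty^2$ is bounded. But by the Liouville--Green approximation \cite[Chapter~6]{Olver}, this energy is $\asymp\sqrt{\mathcal V}$ as $t\to\infty$. This contradiction excludes (A) and (B).

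\subsection{Case (C)}\label{sec:C}
We construct an even real solution with $\cE<0$.

\medskip\noindent\emph{Step 1: the core.}
Define $x_c\geq0$ by $g(x_c)=2/3$, and let $\epsilon=\lambda/B(x_c)=O(1/p)$. Take $\Phi(0)=1$, $\alpha(0)=\epsilon$ and $\alpha'(0)=\Phi'(0)=0$. With $\Psi=\alpha-\epsilon\Phi$, the system \eqref{aPhi} becomes
\[
\Psi''=(V-\lambda-\epsilon B)\Psi+(4\lambda A+\epsilon V-\epsilon^2B)\Phi,\qquad\Phi''=B\Psi+(\epsilon B-\lambda)\Phi .
\]
On $[0,x_c]$ and for large $p$, we have $V\geq p^2/2$ and $\lambda\leq\epsilon B\leq4\lambda$. So all four coefficients are non-negative. Hence $\alpha,\alpha',\Phi,\Phi'$ are non-negative and non-decreasing there.

\medskip\noindent\emph{Step 2: the limit system.}
Let $t=p(x-x_c)$, $\xi=\lambda\Phi/p$ and $\chi=\dot\Phi$. Rescale the solution so that $(\alpha,\dot\alpha,\xi,\chi)$ has length one at $t=0$. Then
\begin{equation}\label{scaled}
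\ddot\alpha=\frac{V-\lambda}{p^2}\alpha+\frac{4A}p\xi,\qquad\dot\xi=\frac\lambda p\chi,\qquad\dot\chi=\frac B{p^2}\alpha-\frac\xi p .
\end{equation}
For $t\leq t_1:=p^{1/4}$ we have $S=1+O(p^{-3/4})$. So $A/p$ and $B/p^2$ both equal $g(1+o(1))+O(1/p)$. Also $g\lesssim e^{-t}$ for $t\geq0$.

Assume that $\omega$ converges, that $\lambda/p\to\Lambda$, and that $1/\lambda\to\iota$. We keep the letters $\omega,\kappa,g,W,R$ for the limits. The solution converges locally uniformly to a non-zero solution of
\[
\ddot\alpha=4g(2g-1)\alpha+4g\xi,\qquad\dot\xi=\Lambda\chi,\qquad\dot\chi=g\alpha
\]
on $(t_0,\infty)$. Here $t_0=-\lim px_c$ is finite exactly when $\omega>0$.

With $\mathcal W=R\dot\alpha-\dot R\alpha$, we have $\dot{\mathcal W}=4gR\xi$ and $\frac d{dt}(\alpha/R)=\mathcal W/R^2$. So non-negativity of $(\alpha,\mathcal W,\xi,\chi)$ propagates forward. If $t_0$ is finite, the data there are $\alpha=\dot\alpha=\chi=0<\xi$. If $t_0=-\infty$, then by Step~1 the solution is non-negative and bounded for $t\leq0$, and $\mathcal W(-\infty)=0$. In both cases these four functions are non-negative throughout.

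Consequently the limits at $+\infty$ satisfy $\dot\alpha_\infty\geq0$ and $\chi_\infty\geq0$. In fact $\chi_\infty>0$, since otherwise $\chi$, $\alpha$ and $\xi$ would vanish identically in turn.

If $\iota>0$, then $\Lambda=0$ and $\xi$ is constant. Differentiation shows that
\begin{equation}\label{first}
W\dot\alpha-2R(\xi+g\alpha)+4\omega^2\chi
\end{equation}
is then constant too. It vanishes as $t\to t_0$. Hence $2\kappa\xi=\dot\alpha_\infty+4\omega^2\chi_\infty$.

\medskip\noindent\emph{Step 3: the tail.}
Gronwall's lemma applied to \eqref{scaled} gives $|\alpha|+|\xi|\lesssim1+t$ on $[0,t_1]$. So for $T\geq1$, the functions $\dot\alpha$ and $\chi$ vary by $O(Te^{-T}+p^{-1/2})$ on $[T,t_1]$. At the point $x_1$ corresponding to $t_1$, we therefore have
\[
p^{-1}(X,X_1,Y,Y_1)\to(0,\ \dot\alpha_\infty,\ \iota\xi(0),\ \chi_\infty),\qquad p^{-2}\lambda XY=\alpha\xi/p\to0 .
\]
Whether or not $\iota=0$, the right-hand side of \eqref{Efree} at $x_1$, divided by $p^2$, tends to
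\[
-2\chi_\infty(\dot\alpha_\infty+2\chi_\infty)<0 .
\]
For $x\geq x_1$, the coefficients of \eqref{XY} differ from the free ones by $O(p^2e^{-t_1-p(x-x_1)})$. The vector $(X,X_1/z,zY,Y_1)$ grows at an exponential rate $O(z)=O(\sqrt p)$ at most. So the right-hand side of \eqref{Efree} changes by $o(1)$ on $[x_1,\infty)$, and $\cE<0$. This contradicts Corollary~\ref{cor:test}, and Proposition~\ref{prop:even} is proved. \qed

\section{Asymptotic stability}

We use the main theorem of \cite{CPS}, in the following form. Let $f(s)=s^p$ with an integer $p\geq2$, and let $\mathcal O\subset(0,1/3)$ be an open interval on which $\omega\mapsto\phi_\omega\in H^1$ is $C^2$. Suppose that, for each $\omega\in\mathcal O$:
\begin{enumerate}[label=(\alph*)]
\item $Q'(\omega)\neq0$, and $H$ has no non-real eigenvalue;
\item $H$ has no even eigenfunction with real eigenvalue $z\neq0$, and no even resonance at the thresholds $|z|=1\pm\omega$;
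\item the Evans function does not vanish for real $|z|\geq1-\omega$.
\end{enumerate}
Then the conclusion of Theorem~\ref{thm:as} holds for each $\omega\in\mathcal O$.

\begin{proof}[Proof of Theorem~\ref{thm:as}]
Choose $\mathcal O\supset I$ with closure in $(0,1/3)$. Smoothness in $\omega$ is clear from the explicit profile. For $p\geq p_0$, condition (a) was proved with \eqref{region}. Outer resonances are excluded by Proposition~\ref{prop:even} and Lemma~\ref{lem:easy}.

It remains to show that, for large $p$, there is no non-zero even outgoing solution with $0<z\leq1+\omega$, and no odd one with $1-\omega\leq z\leq1+\omega$. This also covers $z=2\omega<1-\omega$, where the kernel of the map $\psi\mapsto w$ is spanned by the odd solution $(\sigma_1\phi,-\sigma_1\phi)$.

Suppose that such solutions exist along a sequence with $p\to\infty$, on which $\omega$ and $z$ converge. We use the notation and estimates of Section~\ref{sec:C}, now with $t=px$. In the variables $(X,X_1,\lambda Y,Y_1)$, the outgoing plane at $x_1$ converges to that of the free system. If $z\not\to0$ this follows from \eqref{ric}. If $z\to0$ it holds because, in these variables, \eqref{XY} is polynomial in $\lambda$, and its free version at $\lambda=0$ has eigenvalues $\pm\kappa$.

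\medskip\noindent\emph{Even solutions.}
Normalize $|\alpha(0)|+|\xi(0)|=1$. In the limit $\Lambda=0$, the quantity \eqref{first} vanishes, and
\[
p^{-1}(X,X_1,\lambda Y,Y_1)(x_1)\to(0,\dot\alpha_\infty,\xi,\chi_\infty).
\]
This vector is non-zero: if $\xi=0$, then $\mathcal W$ is a non-zero constant. So the free system has non-zero outgoing data with
\[
X=0,\qquad X_1-2\kappa\lambda Y+4\omega^2Y_1=0 .
\]
Outgoing data with $X=0$ are multiples of those with $w=\sqrt\omega\,(1,-1)/z$, or of their limit as $z\to0$. Put $\Sigma=\kappa_++\kappa_-$. Using $\kappa_-^2-\kappa_+^2=4\omega z$ and \eqref{XYdef}, the second condition becomes
\begin{equation}\label{lim}
\kappa+\frac{2\omega^2}\Sigma-\omega^2\,\frac{2\kappa-\Sigma}\lambda=0 .
\end{equation}
If $1-\omega<z\leq1+\omega$, then $|\Sigma|^2=4\omega z$. The imaginary part of the left-hand side is $\omega^2\big(z^{-2}-(2\omega z)^{-1}\big)\Im\Sigma\neq0$.

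If $0\leq z\leq1-\omega$, then $\Sigma^2\geq4\omega(1-\omega)\geq8\omega^2$, so that
\[
4\kappa^2-\Sigma^2=4\lambda(1+4\omega^2/\Sigma^2)\leq6\lambda .
\]
The left-hand side of \eqref{lim} then exceeds $\kappa-3\omega^2/\kappa>0$. So \eqref{lim} fails in both cases.

\medskip\noindent\emph{Odd solutions.}
Now $\alpha(0)=\Phi(0)=0$. Normalize $|\dot\alpha(0)|+|\dot\Phi(0)|=1$. On $[0,t_1]$ we have $|\alpha|+|\Phi|\lesssim1+t$ and $|\ddot\Phi|\lesssim(g+p^{-2})(1+t)$. In the limit,
\[
\alpha=\gamma R,\qquad\dot\Phi=\gamma'-\gamma g/2,\qquad(\gamma,\gamma')\neq0 .
\]
At $x_1$, the outgoing condition bounds $Y_1$ by $|X|+|X_1|+|Y|$. The identity
\begin{equation}\label{wr}
(R\alpha'-R'\alpha)(x_1)=\int_0^{t_1}R\Big(\frac{4\lambda A}p\Phi-\frac\lambda p\alpha\Big)dt
\end{equation}
shows that $X_1(x_1)$ is bounded. Hence $\dot\Phi(t_1)=O(p^{-3/4})$. It follows that $\gamma'=0$, and that $\Phi(t_1)$ converges to the value $\Phi_\infty$ of the limit function at infinity.

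Rescale so that $\gamma=1$. The limit function $\Phi$ is then negative. At $x_1$ we have $X\to1$ and $Y\to\Phi_\infty$. By \eqref{wr} and an integration by parts,
\[
\kappa X_1\to4\lambda\int_0^\infty gR\Phi\,dt=2\lambda\Phi_\infty+\tfrac12\lambda\kappa .
\]
The first expression shows that the limit of $X_1$ is negative. The second, with \eqref{XYdef}, gives $\tX\to z/(2\omega)$. So the limit of $w$ is proportional to $(2\omega+z,\,2\omega-z)$. For such outgoing data of the free system,
\[
\frac{X_1}X=\kappa+\frac{(z-2\omega)\kappa_--(z+2\omega)\kappa_+}{4\omega}.
\]
The real part is positive, because $z>2\omega$, $\kappa_-\geq0$ and $\Re\kappa_+=0$. This contradiction establishes (b) and (c).
\end{proof}

\end{document}
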